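\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\atom}{atom}
\DeclareMathOperator{\coat}{coat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\newcommand{\Sph}{\mathbb S}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem*{TRT}{Topological Representation Theorem}
\newtheorem*{GL}{Gluing Lemma}

\begin{document}
\title{Homotopy sphere representations of matroids\\ by repeated suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anderson represented every matroid by an explicit arrangement of homotopy
spheres in a simplicial complex. We give a short proof of her theorem: the
complex attached to a proper flat is the join of two disjoint simplices with
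the complex attached to a covering flat, and so it retracts to a suspension.
The same decomposition proves her embedding theorem for oriented matroids. A
small change gives simplicial representations of dimension $r-1$ in rank $r$.
\end{abstract}

Folkman and Lawrence~\cite{FL} identified oriented matroids with the
combinatorial types of pseudosphere arrangements. Swartz~\cite{Sw} showed that
if pseudospheres are relaxed to homotopy spheres, then no orientation is
needed. His complexes are built by attaching cells to kill homology, and two
explicit constructions followed. Anderson's~\cite{An} is a simplicial complex
determined by a complete flag. She finds its homotopy type by counting the
steps in a chain of flats, computing all intersections of maximal simplices,
and applying the Nerve Theorem. Engstr\"om's~\cite{En} has smaller dimension.
It is a homotopy colimit, analyzed with the Wedge Lemma for diagrams of spaces.

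This note derives Anderson's theorem, for her complexes and as she states it,
from one identity, equation~\eqref{eq:join} below. The only lattice theory
needed is Lemma~\ref{lem:cover}. The only topology is a straight-line homotopy
and elementary facts about spheres. The proof is complete at the end of
Section~\ref{sec:construction}; the later sections apply the same idea to
oriented matroids and to two other complexes.

The complexes $S_G$, the map $\iota$, and the statements of
Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and
Proposition~\ref{prop:oriented} are Anderson's. She also retracts $S_{\hat0}$
onto a cross-polytope in~\cite[Section~5]{An}, by appeal to the Nerve Theorem.
The idea of obtaining each sphere from two contractible halves that meet in a
smaller sphere comes from the last step of Swartz's
proof~\cite[Theorem~6.1]{Sw}. There the labor lies in building the halves. The
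observation made here is that Anderson's complexes already have such halves,
and that they are cones.

\section{Matroid background}

We work with a matroid through its lattice of flats; see~\cite{Ox}.

\begin{defn}
A finite ranked lattice is \textbf{geometric} if each element is a join of
atoms and $\rank(G\vee H)+\rank(G\wedge H)\le\rank(G)+\rank(H)$ for all $G,H$.
A \textbf{complete flag} is a maximal chain.
\end{defn}

\begin{nota}
Throughout, $L$ is a geometric lattice of rank $r$. Its elements are called
\textbf{flats}, and those other than $\hat1$ are \textbf{proper}. We write
$\atom(L)$ for the set of atoms, $\coat(G)$ for the set of coatoms $H\ge G$,
and $\corank(G)$ for $r-\rank(G)$.
\end{nota}

The next lemma is standard. We prove it so that nothing is left out.

\begin{lemma}\label{lem:cover}
Let $G$ be a flat and $a$ an atom with $a\not\le G$. Then
\begin{enumerate}
\item $G\vee a$ covers $G$, and
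\item some $H\in\coat(G)$ satisfies $a\not\le H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rank inequality gives $\rank(G)<\rank(G\vee a)\le\rank(G)+1$, which is~(1).
For~(2), take $H\ge G$ maximal subject to $a\not\le H$. If $b\not\le H$ is an
atom, then $H<H\vee a\le H\vee b$ by maximality, so $H\vee a=H\vee b$ by~(1).
Thus $H\vee a$ lies above every atom and equals $\hat1$. By~(1), $H$ is a
coatom.
\end{proof}

\section{Homotopy arrangements}

The empty set counts as a simplex of every complex, and the complex with no
vertices is the sphere $\Sph^{-1}$. For complexes $K,N$ on disjoint vertex
sets, the \textbf{join} $K*N$ consists of all $\sigma\cup\tau$ with
$\sigma\in K$ and $\tau\in N$. The join of $K$ with two isolated points is its
\textbf{suspension}. If $K\simeq\Sph^{d}$ with $d\ge-1$, then its suspension is
homotopy equivalent to $\Sph^{d+1}$.

The following notions are those of~\cite[Section~2]{An}.

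\begin{defn}\label{defn:arr}
A simplicial complex $K$ with a finite family of subcomplexes $K_e$, called
its members, is a \textbf{homotopy $d$-arrangement} when:
\begin{enumerate}
\item $K\simeq\Sph^d$;
\item $K_e\simeq\Sph^{d-1}$ for all $e$;
\item each intersection of members has the homotopy type of a sphere;
\item $K$ carries a free $\mathbb Z_2$ action preserving each member;
\item $U\cap K_e\simeq\Sph^{k-1}$ whenever $U\simeq\Sph^k$ is an intersection
of members and $U\not\subseteq K_e$.
\end{enumerate}
\end{defn}

\begin{defn}
A set $A$ of indices is a \textbf{flat of the arrangement} if no $K_e$ with
$e\notin A$ contains $\bigcap_{f\in A}K_f$. An arrangement indexed by
$\atom(L)$ is a \textbf{homotopy representation} of $L$, and of any matroid
with lattice of flats $L$, if its flats are exactly the sets
$\{a\in\atom(L):a\le G\}$ with $G\in L$.
\end{defn}

\section{The construction}\label{sec:construction}

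Choose a complete flag $\hat0=F_0<F_1<\cdots<F_r=\hat1$. The \textbf{level} of
a proper flat $H$ is the largest $i$ with $F_i\le H$. The coatoms of level $i$
form the set $A_i=\coat(F_i)\setminus\coat(F_{i+1})$. Each proper flat $H$ has
two \textbf{signed} copies $H_+$ and $H_-$, of the same level as $H$.

Anderson defines $S_G$ by its maximal simplices: pick a sign $\epsilon_i$ for
each $i$, and take all $H_{\epsilon_i}$ with $H\in\coat(G)\cap A_i$. We
describe all the simplices at once. Call a set of signed flats
\textbf{coherent} if any two of its members with the same level have the same
sign. A set of signed coatoms above $G$ lies in one of Anderson's maximal
simplices exactly when it is coherent, so
\[
S_G=\bigl\{\text{coherent subsets of }\{H_+,H_-:H\in\coat(G)\}\bigr\}.
\]

\noindent{\bf Example.} In the Fano plane, a flag is given by a point $p$ on a
line $l$. The four lines missing $p$ have level $0$, the two other lines
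through $p$ have level $1$, and $l$ has level $2$. So $S_{\hat0}$ is the join
of a pair of disjoint tetrahedra, a pair of disjoint edges, and a pair of
points. Shrinking each tetrahedron and edge to a vertex leaves the boundary of
an octahedron.

\begin{thm}[{\cite[Theorem~3.1]{An}}]\label{thm:main}
For every geometric lattice $L$ of rank $r$ and every complete flag:
\begin{enumerate}
\item the subcomplexes $S_a$, $a\in\atom(L)$, form a homotopy
$(r-1)$-arrangement in $S_{\hat0}$;
\item $S_G\simeq\Sph^{\corank(G)-1}$ for all $G\in L$;
\item $S_G\cap S_H=S_{G\vee H}$ for all $G,H\in L$.
\end{enumerate}
\end{thm}

\begin{cor}[{\cite[Corollary~3.2]{An}}]\label{cor:main}
This arrangement is a homotopy representation of $L$. In particular, every
matroid has one.
\end{cor}

The idea is to split off the coatoms of lowest level above $G$. Those that
remain are the coatoms above a single flat covering $G$.

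\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Proof of (2): We induct on corank, starting from $S_{\hat1}=\Sph^{-1}$. Let $G$
be a proper flat of level $i$. Choose an atom $a$ with $F_{i+1}=F_i\vee a$, and
put
\[
G'=G\vee F_{i+1}=G\vee a,\qquad B=\coat(G)\cap A_i .
\]
Since $F_{i+1}\not\le G$, we have $a\not\le G$. By the definition of level,
\begin{equation}\label{eq:level}
\text{a proper flat $H\ge G$ has level $>i$ if $H\ge G'$, and level $i$
otherwise.}
\end{equation}
So $\coat(G)=\coat(G')\sqcup B$, and no level occurs in both parts. By
Lemma~\ref{lem:cover}, $G'$ covers $G$ and $B$ is nonempty. Let $B_\epsilon$ be
the full simplex on $\{H_\epsilon:H\in B\}$. Coherence is checked one level at
a time, so
\begin{equation}\label{eq:join}
S_G=S_{G'}*(B_+\sqcup B_-).
\end{equation}
Fix $H\in B$. Let $\rho$ send every vertex of $B_\epsilon$ to $H_\epsilon$ and
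fix the vertices of $S_{G'}$. If $\sigma$ is coherent, so is
$\sigma\cup\rho(\sigma)$. Hence the straight-line homotopy from the identity to
$\rho$ stays in $S_G$, and deformation retracts it onto the suspension of
$S_{G'}$ with poles $H_+,H_-$. By induction $S_{G'}\simeq\Sph^{\corank(G)-2}$,
so $S_G\simeq\Sph^{\corank(G)-1}$.

Proof of (3): Coherence does not depend on $G$ or $H$, and
$\coat(G)\cap\coat(H)=\coat(G\vee H)$.

Proof of (1) and the corollary: For a set $A$ of atoms with join $G$, part~(3)
gives $\bigcap_{a\in A}S_a=S_G$. With~(2), this yields conditions 1--3 of
Definition~\ref{defn:arr}. Reversing all signs preserves each $S_G$. This
action is free, because no simplex contains both $H_+$ and $H_-$, so each
simplex is disjoint from its image. That is condition~4.

Now let $a$ be any atom. If $a\le G$, then $S_G\subseteq S_a$. If
$a\not\le G$, then Lemma~\ref{lem:cover}(1) gives
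\[
S_G\cap S_a=S_{G\vee a}\simeq\Sph^{\corank(G)-2}.
\]
This proves condition~5. It also shows that $S_G\not\subseteq S_a$, since
spheres of different dimensions are not homotopy equivalent. So $A$ is a flat
of the arrangement exactly when it contains every atom below its join $G$.
\end{proof}

\section{Oriented matroids}

Anderson's second result places the Folkman--Lawrence sphere of an oriented
matroid inside $S_{\hat0}$. That sphere comes with hemispheres,
and~\eqref{eq:join} supplies matching halves of $S_G$. So this result too
follows by induction on corank.

\subsection{Background}

Let $M$ be a rank $r$ oriented matroid on $E$. Its covectors form a subset
$V^*(M)$ of $\{+,0,-\}^E$, ordered componentwise with $0<+$ and $0<-$. The
minimal nonzero covectors are the \textbf{cocircuits}. The zero sets
$X^0=\{e:X(e)=0\}$ of the covectors are the flats of the underlying matroid,
and we take $L$ to be their lattice. For $G\in L$, put
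\[
M_G=\{X\in V^*(M):X\ne0,\ G\subseteq X^0\}.
\]
We use two basic facts~\cite[Chapter~3]{BLSWZ}:
\begin{itemize}
\item[(a)] The zero sets of the cocircuits are the coatoms of $L$, and each
coatom is the zero set of exactly two cocircuits, $C$ and $-C$.
\item[(b)] Each covector is the componentwise maximum of the cocircuits below
it.
\end{itemize}
We also use the theorem that produces the sphere to be embedded, in the
following form~\cite{FL}, \cite[Sections~4.3, 5.1 and~5.2]{BLSWZ}.

\begin{TRT}
The poset $M_{\hat0}$ is the face poset of a regular cell decomposition of
$\Sph^{r-1}$. For each flat $G$, the cells in $M_G$ form a sphere. For each
$e\notin G$ and $\epsilon\in\{+,-\}$, the cells $X\in M_G$ with
$X(e)\in\{0,\epsilon\}$ form a closed ball.
\end{TRT}

\subsection{The embedding}

Write $\Delta P$ for the order complex of a poset $P$. If $P$ is the poset of
nonempty cells of a regular cell complex, then $\Delta P$ is homeomorphic to
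that complex. Below, $S_G$ also denotes its poset of nonempty simplices.

\begin{prop}[{\cite[Proposition~4.4]{An}}]\label{prop:oriented}
Each choice of elements $e_i\in F_i\setminus F_{i-1}$, $1\le i\le r$,
determines an injective poset map $\iota:M_{\hat0}\to S_{\hat0}$ that commutes
with reversal of signs. For every flat $G$, it sends $M_G$ into $S_G$ and
induces a homotopy equivalence $\Delta M_G\to\Delta S_G$.
\end{prop}

\begin{proof}
Since $F_{i+1}$ covers $F_i$, it is the smallest flat containing $F_i$ and
$e_{i+1}$. So if $C$ is a cocircuit and $C^0$ has level $i$, then
$C(e_{i+1})\ne0$. Let $v(C)$ be the copy of $C^0$ with sign $C(e_{i+1})$, and
define
\[
\iota(X)=\{v(C):C\le X\text{ is a cocircuit}\}.
\]
Every vertex of level $i$ in $\iota(X)$ has sign $X(e_{i+1})$, so $\iota(X)$ is
coherent. As $C\le X$ implies $C^0\supseteq X^0$, the map $\iota$ sends $M_G$
into $S_G$. It preserves order and commutes with reversal of signs. By~(a), $v$
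is injective, so by~(b), $\iota$ is injective.

For the last claim we induct on corank. Both posets are empty when $G=\hat1$.
For proper $G$, take $i$, $G'$ and $B_\epsilon$ as in the proof of
Theorem~\ref{thm:main}, and let $e=e_{i+1}$. Then $e\notin G$, and $G'$ is the
smallest flat containing $G$ and $e$. Put
\[
M_G^\epsilon=\{X\in M_G:X(e)\in\{0,\epsilon\}\},\qquad
S_G^\epsilon=S_{G'}*B_\epsilon .
\]
The two balls $\Delta M_G^\pm$ cover $\Delta M_G$ and meet in $\Delta M_{G'}$.
By~\eqref{eq:join}, the two cones $S_G^\pm$ cover $S_G$ and meet in $S_{G'}$.
The vertices of level $i$ in $\iota(X)$ have sign $X(e)$, so
$\iota(M_G^\epsilon)\subseteq S_G^\epsilon$. The induction hypothesis for $G'$
and the Gluing Lemma (Section~\ref{sec:tools}) finish the proof.
\end{proof}

\section{Two variations}

The complexes $S_G$ can have large dimension, and they depend on a flag. Either
drawback can be removed by allowing all signed proper flats as vertices. Note
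that the proofs of Theorem~\ref{thm:main}(1) and Corollary~\ref{cor:main} used
only parts~(2) and~(3), the rule $S_G\subseteq S_{\hat0}$ that follows
from~(3), and the free action by reversal of signs.

First, let $T_G$ consist of the coherent subsets of
$\{H_+,H_-:G\le H<\hat1\}$ whose underlying flats form a chain.

\begin{prop}\label{prop:dim}
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold with $T_G$ in place of
$S_G$. Moreover, $\dim T_G=\corank(G)-1$ for every $G$.
\end{prop}

\begin{proof}
No simplex contains both $H_+$ and $H_-$, so reversal of signs acts freely. For
the same reason a simplex of $T_G$ has at most $\corank(G)$ vertices, and a
maximal chain with all signs $+$ attains this bound. Part~(3) holds because a
flat lies above $G$ and $H$ exactly when it lies above $G\vee H$.

For~(2), let $G$ be proper, with $i$ and $G'$ as before. Let $T_G^\epsilon$
consist of the simplices of $T_G$ whose vertices of level $i$ all have sign
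$\epsilon$. These two subcomplexes cover $T_G$, and by~\eqref{eq:level} they
meet in $T_{G'}$. Since $G$ has level $i$ and lies below every flat involved,
$T_G^\epsilon$ is a cone with apex $G_\epsilon\notin T_{G'}$. By
Lemma~\ref{lem:cones}, $T_G$ deformation retracts onto the suspension of
$T_{G'}$, and we conclude by induction.
\end{proof}

This recovers the dimension achieved by Swartz and Engstr\"om. We make no claim
on the further features of their results, such as Swartz's control of the
number of cells or Engstr\"om's arrangements of spaces other than spheres.

Second, one can dispense with the flag by using rank in place of level, much as
in the choice-free case of Engstr\"om's construction (see also~\cite{St}). Let
$R_G$ consist of all subsets of $\{H_+,H_-:G\le H<\hat1\}$ in which members of
equal rank have equal sign.

\begin{prop}\label{prop:canonical}
Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold with $R_G$ in place of
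$S_G$.
\end{prop}

\begin{proof}
Part~(3) and freeness hold as for $T_G$. The ranks of the proper flats above
$G$ are $\rank(G),\dots,r-1$. So $R_G$ is a join of $\corank(G)$ factors, each
a pair of disjoint nonempty simplices. Shrinking each simplex to a vertex
leaves a join of $\corank(G)$ copies of $\Sph^0$, which is
$\Sph^{\corank(G)-1}$.
\end{proof}

\section{Homotopy tools}\label{sec:tools}

Neither statement below is used for Theorem~\ref{thm:main} or
Corollary~\ref{cor:main}. The first is a special case of the gluing theorem for
homotopy equivalences~\cite[7.5.7]{Br}.

\begin{GL}
Let $K=K^+\cup K^-$ and $N=N^+\cup N^-$ be unions of contractible subcomplexes.
Let $f:K\to N$ be a simplicial map with $f(K^\epsilon)\subseteq N^\epsilon$ for
both signs. If $f$ restricts to a homotopy equivalence
$K^+\cap K^-\to N^+\cap N^-$, then $f$ is a homotopy equivalence.
\end{GL}

The second is a form of the familiar fact that a cone collapses onto any
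subcone.

\begin{lemma}\label{lem:cones}
Let $K=K^+\cup K^-$ be a finite simplicial complex, where $K^\epsilon$ is a
cone with apex $p_\epsilon$. Suppose that $N=K^+\cap K^-$ contains neither
apex. Then $K$ deformation retracts onto the suspension of $N$ with poles
$p_+,p_-$.
\end{lemma}

\begin{proof}
The simplices of $K^+$ outside $N*p_+$ do not lie in $K^-$, and they come in
pairs $\sigma,\ \sigma\cup\{p_+\}$ with $p_+\notin\sigma$. Remove these pairs
in order of decreasing size. Any other simplex containing $\sigma$ belongs to a
larger pair, so each removal is an elementary collapse. Then do the same in
$K^-$.
\end{proof}

\end{document}
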